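\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\def\m{\mathbb}
\def\cO{\mathcal O}
\DeclareMathOperator{\Tr}{Tr}

\title{Surfaces with canonical map of degree 8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Beauville's examples are the only surfaces with $q\geq 3$, $p_g\geq 31$ and canonical map of degree 8, and that in this range degree 7 forces positive index. For $q=0$ and $q=2$ we construct surfaces with canonical map of degree 8, arbitrarily large $p_g$ and a bounded number of moduli.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth minimal complex surface of general type $S$ whose canonical map $\phi$ has a surface $\Sigma$ as image, and write $d$ for the degree of $\phi$. By Beauville \cite{Be}, either $p_g(\Sigma)=0$ or $\Sigma$ is a canonical surface. In the second case $d\geq 4$ forces $p_g\leq 12$; Rito \cite{Ri} found examples with $d=4$, and Borisov, Rito and Roulleau \cite{BRR} excluded $d=9$. In the first case high degrees persist for large $p_g$.

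\begin{theorem}[\cite{Be,Xi1}]
If $p_g>132$, then $d\leq 8$. The value $d=8$ occurs with arbitrarily large $p_g$.
\end{theorem}

We recall \emph{Beauville's examples}. Take a curve $C$ of genus 3 and a nontrivial 2-torsion class $\lambda$ such that $|K_C+\lambda|$ has no base points. Let $F\to C$ be the \'etale double covering given by $\lambda$, and let $H$ be a hyperelliptic curve. The quotient of $F\times H$ by the diagonal involution has $q=3$, $p_g=2g(H)$ and $d=8$.

Further unbounded sequences with $d=8$ are due to Nguyen Bin \cite{Bi1,Bi2} and to Doroth\'ee and Gallego \cite{DG}. In all the sequences known to us, $p_g$ is increased by adding fibres of a ruling to a branch locus, so the number of parameters grows with $p_g$. For $d=7$ the existence of an unbounded sequence is part of \cite[Question 5.1]{MP}. Mendes Lopes, Pardini and Pignatelli \cite{MPP} show that there is none with smooth general canonical curve.

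\begin{question}
Which surfaces with large $p_g$ have $d\geq 7$?
\end{question}

The irregularity of surfaces with high canonical degree was bounded by Xiao \cite{Xi1} and Konno \cite{Ko}. By \cite{DG}, an \emph{abelian} canonical covering of a smooth surface of minimal degree with $d=8$ and $q=3$ is one of Beauville's examples. For $p_g\geq 31$ we prove this with no hypothesis on the Galois group, the image or the base locus.

\begin{theorem}\label{class}
Assume that $q\geq 3$, $p_g\geq 31$ and $d\geq 7$. Then one of the following holds:
\begin{enumerate}
\item $d=8$ and $S$ is one of Beauville's examples;
\item $d=7$, $S$ has a fibration of genus $7$ over $\m P^1$, and $K_S^2\geq\frac{144}{17}\chi(S)$.
\end{enumerate}
In particular, if $K_S^2\leq 8\chi(S)$ then $S$ is one of Beauville's examples.
\end{theorem}

For smaller irregularity there are surfaces of a different nature.

\begin{theorem}\label{exist}
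There is a constant $c$ such that, for $q=0$ and for $q=2$, there exist minimal surfaces $S$ of irregularity $q$ and arbitrarily large $p_g$ with the following properties:
\begin{enumerate}
\item the canonical map is a morphism of degree $8$ onto a smooth rational normal scroll, and $K_S^2=8(p_g-2)$;
\item the ruling induces a non-isotrivial fibration of genus $5$ on $S$, all of whose fibres are reduced;
\item $h^1(S,T_S)\leq c$.
\end{enumerate}
\end{theorem}

Thus every irreducible component of the moduli space through one of these surfaces has dimension at most $c$.

These results fall short of a complete answer to the Question. We do not know whether case (2) of Theorem \ref{class} occurs, and the boundedness of surfaces with $d=7$ remains open.

As in \cite{Ri}, the construction uses a $(\m Z/2)^r$-covering with $(-2)$-curves in its branch locus, most of whose characters give no canonical forms. We fix one double covering with $p_g=0$ of a rational elliptic surface, translate it by sections $P$ and $-P$, and take the fibre product of the two translates. Then $p_g$ grows with the height of $P$, while no parameters are added.

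For Theorem \ref{class} we first reduce, by numerical arguments in the style of \cite{Be,Xi1}, to a linear pencil on whose fibres $|K_S|$ cuts a pencil. If the Albanese image is a surface, three 1-forms produce a function of low degree on the fibres, and a trace computation shows that this degree cannot be so low.

\subsection*{Notation}

We write $p_g$, $q$, $\chi(S)$ and $K_S$ for the geometric genus, the irregularity, the Euler characteristic of $\cO_S$ and a canonical divisor, and $T_S$ for the tangent bundle. Linear equivalence is denoted by $\equiv$. A fibration is a surjective morphism to a smooth curve with connected fibres. A smooth rational curve of self-intersection $-m$ is called a $(-m)$-curve.

\section{$(\m Z/2)^2$-coverings}\label{cov}

We use the following standard facts, see \cite{Ca,Pa}.

\begin{proposition}\label{bidouble}
Let $R$ be a smooth rational surface and let $D_1,D_2,D_3$ be nonzero smooth divisors whose sum has simple normal crossings. Suppose that $2L_i\equiv D_j+D_k$ for $\{i,j,k\}=\{1,2,3\}$. Then there is a smooth connected $(\m Z/2)^2$-covering $\pi:\widetilde S\to R$ with $\pi^*D_i=2R_i$,
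$$\pi_*\cO_{\widetilde S}=\cO_R\oplus\bigoplus_{i=1}^3\cO_R(-L_i)\quad\text{and}\quad K_{\widetilde S}\equiv\pi^*(K_R+L_3)+R_3 .$$
In particular
\begin{equation}\label{inv}
p_g(\widetilde S)=\sum_i h^0(K_R+L_i),\qquad q(\widetilde S)=\sum_i h^1(-L_i).
\end{equation}
\end{proposition}

At a ramification point $\pi$ is given in local coordinates by $(a,b)\mapsto(a^2,b)$ or $(a,b)\mapsto(a^2,b^2)$. So the cokernel of $T_{\widetilde S}\to\pi^*T_R$ is $\bigoplus_i\cO_{R_i}(\pi^*D_i)$, and
\begin{equation}\label{def}
h^1(T_{\widetilde S})\leq\sum_i h^0\left(\cO_{R_i}(\pi^*D_i)\right)+h^1(T_R)+\sum_i h^1\left(T_R(-L_i)\right).
\end{equation}

\section{Construction}

In this section we prove Theorem \ref{exist}.

\subsection{The elliptic surface}

Let $(x,u)$ be coordinates on $\m P^1\times\m P^1$. Fix a rational function $r(u)$ of degree 2 which is not branched over $0,1,\infty$. The curve
$$\{x=0\}+\{x=1\}+\{x=\infty\}+\{x=r(u)\}$$
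has bidegree $(4,2)$, and its singularities are six nodes. Let $\psi:R\to\m P^1\times\m P^1$ be the minimal resolution of the double covering branched on it. Denote by $\Gamma$ a general fibre of $x:R\to\m P^1$ and by $E$ a general fibre of $u:R\to\m P^1$.

The curve $\Gamma$ is rational, so $R$ is rational. Moreover $K_R\equiv-E$ and $\Gamma\cdot E=2$. The elliptic fibration $u$ is not isotrivial, and its singular fibres are six fibres of type $I_2$. For $i\in\{0,1,\infty\}$ the fibre of $x$ over $i$ is
$$2T_i+N_i\equiv\Gamma,$$
where $T_i$ is a section of $u$ and $N_i$ is the sum of two of the six exceptional $(-2)$-curves.

Take $O:=T_\infty$ as zero section. By the Shioda--Tate formula the Mordell--Weil group has rank $10-2-6=2$. So there is a section $P$ of infinite order which meets the same component as $O$ in every fibre. The translation by $P$ is an automorphism $\tau$ of $R$ which preserves every component of every fibre, in particular each $N_i$.

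Let $P'=\tau^{-1}(O)$ be the opposite section. The divisor $P+P'-2O$ is trivial on the generic fibre and orthogonal to all the components of the fibres. Hence
$$P+P'\equiv 2O+hE$$
for some integer $h$, and intersecting with $O$ gives $h=2+2P\cdot O$. This is the height of $P$, which is a positive definite quadratic function of $P$ \cite{Sh}. Replacing $P$ by a multiple we can make $h$ arbitrarily large, and we assume $h\geq 4$. Since $\Gamma\equiv 2O+N_\infty$, we get
\begin{equation}\label{square}
\tau(\Gamma)+\tau^{-1}(\Gamma)\equiv 2(\Gamma+hE).
\end{equation}

\subsection{The covering}

For $\varepsilon\in\{0,1\}$ define $D_3$ and $L$ by
$$
\begin{array}{lll}
\varepsilon=0: & D_3=N_\infty, & L=\Gamma-T_\infty,\\[2pt]
\varepsilon=1: & D_3=N_0+N_1+N_\infty, & L=2\Gamma-T_0-T_1-T_\infty.
\end{array}
$$
In both cases $2L\equiv\Gamma+D_3$. If $\Gamma=\{x=\gamma\}$, the corresponding smooth double covering of $R$ is obtained by adjoining a square root of $x-\gamma$ for $\varepsilon=0$, and of $x(x-1)(x-\gamma)$ for $\varepsilon=1$. It is therefore ruled over a curve of genus $\varepsilon$, which gives
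\begin{equation}\label{van}
h^0(K_R+L)=0,\qquad h^1(-L)=\varepsilon.
\end{equation}

Choose general curves $D_1\in|\tau(\Gamma)|$ and $D_2\in|\tau^{-1}(\Gamma)|$. They are smooth, meet transversally and are disjoint from $D_3$. By (\ref{square}), Proposition \ref{bidouble} applies with
$$L_1=\tau^{-1}(L),\qquad L_2=\tau(L),\qquad L_3=\Gamma+hE.$$
Let $\pi:\widetilde S\to R$ be the resulting covering.

We have $\cO_R(K_R+L_3)=\psi^*\cO(1,h-1)$ and $\psi_*\cO_R=\cO\oplus\cO(-2,-1)$. So all the sections of $K_R+L_3$ come from $\m P^1\times\m P^1$. As $L_3$ is nef and big, $h^1(-L_3)=0$. Since $\tau$ is an automorphism, (\ref{van}) holds for $L_1$ and $L_2$, and (\ref{inv}) gives
$$p_g(\widetilde S)=2h,\qquad q(\widetilde S)=2\varepsilon.$$

The divisor $R_3$ consists of two disjoint $(-1)$-curves over each component of $D_3$. Let $S$ be the surface obtained by contracting them. The map $\psi\circ\pi$ descends to a morphism $S\to\m P^1\times\m P^1$ of degree 8, and $|K_S|$ is the pullback of the very ample system $|\cO(1,h-1)|$. Hence $S$ is minimal of general type, with $K_S^2=16(h-1)$. This proves (1).

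The general fibre of $u:S\to\m P^1$ is a connected $(\m Z/2)^2$-covering of $E$ with four branch points, so it has genus 5. A fixed curve dominates only countably many elliptic curves, so this fibration is not isotrivial. The only multiple components of the fibres of $\widetilde S\to\m P^1$ are those of $R_3$, and they have been contracted. This proves (2).

\subsection{The number of moduli}

Blowing up a point does not decrease $h^1$ of the tangent bundle. So it suffices to bound the right hand side of (\ref{def}) independently of $P$.

For $i=1,2$ the bundle $\cO_{R_i}(\pi^*D_i)$ is trivial and $R_i$ has at most two components. For $i=3$ it has negative degree on each component. Thus the first sum is at most 4. The terms $h^1(T_R)$ and
$$h^1\left(T_R(-L_1)\right)=h^1\left(T_R(-L_2)\right)=h^1\left(T_R(-L)\right)$$
do not depend on $P$.

For the last term, let $\Delta\subset R$ be the set of the 12 nodes of the fibres of $u$. The differential of $u$ gives an exact sequence
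$$0\to\cO_R(-E)\to T_R\to\mathcal I_\Delta(2E)\to 0.$$
The divisors $L_3+E$ and $L_3-2E$ are nef and big, so $h^1(-E-L_3)=h^1(2E-L_3)=0$. It follows that $h^1(T_R(-L_3))\leq 12$. This proves (3).

\section{Linear pencils and 1-forms}

The next result is the main step in the proof of Theorem \ref{class}. The idea of looking for two 1-forms whose wedge product vanishes along a fibre goes back to Xiao \cite{Xi2}; we combine it with a trace argument.

\begin{proposition}\label{key}
Let $S$ be a smooth projective surface with $q\geq 3$ whose Albanese image is a surface. Let $f:S\to\m P^1$ be a fibration with general fibre $F$. Suppose that the image $A$ of $H^0(K_S)\to H^0(K_F)$ has dimension $2$. Let $d$ be the degree of the moving part of this pencil and $z$ the degree of its fixed part. Then $z\geq 3$, and if $z=3$ then $3$ divides $d$.
\end{proposition}

\begin{proof}
Let $t$ be a coordinate on $\m P^1$, with $F=\{t=t_0\}$. We restrict 2-forms to $F$ by the rule $\eta\wedge dt\mapsto\eta|_F$.

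A holomorphic 1-form which vanishes on $F$ has no periods on any smooth fibre, so it is a pullback from $\m P^1$ and is zero. Thus $H^0(\Omega^1_S)$ restricts isomorphically onto a subspace $U\subset H^0(K_F)$. Every $\alpha\in A$ is the residue of a form $\Omega/(t-t_0)$ with $\Omega\in H^0(K_S)$, and this form has no poles outside $F$. By Stokes' theorem $\int_F\alpha\wedge\overline\omega=0$ for all $\omega\in H^0(\Omega_S^1)$. Therefore
\begin{equation}\label{AU}
A\cap U=0.
\end{equation}

Choose a 3-dimensional subspace $V\subset H^0(\Omega^1_S)$ containing two forms with nonzero wedge product. By hypothesis the holomorphic 2-forms span a space of dimension 2 over $k:=\m C(t)$. So the wedge product is not injective on $\bigwedge^2_k(V\otimes k)$. All the elements of this space are decomposable, hence $V\otimes k$ has a basis of rational 1-forms $\eta_1,\eta_2,\eta_3$ with $\eta_1\wedge\eta_2=0$.

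As $t_0$ is general, the forms $v_i:=\eta_i|_F$ are linearly independent elements of $U$. In particular $\eta_1\wedge dt\neq 0$, and we can write
$$\eta_2=x\,\eta_1,\qquad\eta_3=\mu\,\eta_1+y\,dt,\qquad\text{with } x,y,\mu\in\m C(S).$$
The choice of $V$ implies $y\neq 0$. For $i=1,2$ we have $\eta_i\wedge\eta_3=y\,\eta_i\wedge dt$, so $yv_1,yv_2$ is a basis of $A$. This has three consequences. First, $x|_F=v_2/v_1$ has degree $d$. Second, $y|_F$ is not constant, by (\ref{AU}). Third, since $v_1$ and $v_2$ are holomorphic, the divisor of zeros of $y|_F$ is contained in the fixed part of $A$. Hence
$$m:=[\m C(S):\m C(t,y)]=\deg(y|_F)\leq z.$$

Let $\Tr$ be the trace of the extension $\m C(S)/\m C(t,y)$. The trace of a holomorphic 1-form is a holomorphic 1-form on $\m P^1\times\m P^1$, so it vanishes. By $k$-linearity, the traces of $\eta_1,\eta_2,\eta_3$ vanish. Writing $\eta_1=v\,dy+w\,dt$, where $v\neq 0$, this means that
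\begin{gather*}
\Tr(v)=\Tr(w)=\Tr(xv)=\Tr(xw)=0,\\
\Tr(\mu v)=0,\qquad\Tr(\mu w)=-my\neq 0.
\end{gather*}
The second line shows that $v$ and $w$ are linearly independent over $\m C(t,y)$. The first shows that they are orthogonal to $1$ and $x$ for the trace form, which is nondegenerate. Therefore $m\geq 3$, and $m=3$ is possible only if $x\in\m C(t,y)$. In that case $x|_F$ is a rational function of $y|_F$, so $3$ divides $d$.
\end{proof}

\section{Classification}

We now prove Theorem \ref{class}. Set $n:=p_g-2\geq 29$. Since $q\geq 3$, the Bogomolov--Miyaoka--Yau inequality gives
\begin{equation}\label{BMY}
d\deg\Sigma\leq K_S^2\leq 9\chi(S)\leq 9n.
\end{equation}

\subsection{The canonical image}

By a result of Reid and Xiao (\cite[Lemma 1]{Xi1}, see also \cite[Theorem 2.2]{MPP}), a nondegenerate surface of degree less than $\frac43(N-2)$ in $\m P^N$, $N\neq 9$, is ruled by lines. For $p_g\geq 31$ we have
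$$\deg\Sigma\leq\tfrac97(p_g-2)<\tfrac43(p_g-3),$$
so $\Sigma$ is ruled by lines.

Let $\sigma:\widehat S\to S$ be a sequence of blowups such that the ruling induces, after Stein factorization, a fibration $f:\widehat S\to B$. Let $b$ be the genus of $B$ and $g\geq 2$ the genus of a general fibre $F$. The global sections of $\mathcal E:=f_*\omega_{\widehat S}$ generate a subsheaf $\mathcal A$ of rank 2. After further blowups, the canonical map is a composition of morphisms
$$\widehat S\to\m P(\mathcal A)\to\Sigma.$$
If $\delta$ is the degree of the second one, then $\deg\mathcal A=\delta\deg\Sigma$ and $d\leq\delta(2g-2)$.

We claim that $b=0$. By Fujita's theorem \cite{Fu}, every quotient of $\mathcal E\otimes\omega_B^{-1}$ has nonnegative degree. Apply this to $\mathcal E/\mathcal A$ and to $\mathcal E$. Since $h^1(\mathcal E)=q-b$, Riemann--Roch gives
\begin{equation}\label{RR}
p_g\geq\delta\deg\Sigma+(g-4)(b-1)+q-b,\qquad p_g\geq g(b-1).
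\end{equation}
Suppose that $b\geq 1$. If $\delta=1$, then $g\geq 5$, and $\deg\Sigma\geq p_g-1$ because $\Sigma$ is not rational. Then (\ref{RR}) gives $q\leq 2$, a contradiction. If $\delta\geq 2$, we use $\deg\Sigma\geq n$, and $\delta\geq 4$ when $g=2$. We obtain
$$p_g\geq 2n\ \text{ if } g\geq 4,\qquad\tfrac43p_g\geq 2n\ \text{ if } g=3,\qquad 2p_g\geq 4n\ \text{ if } g=2.$$
Each of these implies $p_g\leq 6$. This proves the claim.

Hence $\mathcal A=\cO(a_1)\oplus\cO(a_2)$ with $0\leq a_1\leq a_2$ and $a_1+a_2=n$. So $\delta=1$, and $\Sigma$ is a rational normal scroll of degree $n$, possibly a cone.

\subsection{The genus of the pencil}

Write $K:=\sigma^*K_S\equiv M+Z$, where $M$ is the pullback of a hyperplane section of $\Sigma$ and $Z\geq 0$ is the fixed part. Put $z:=Z\cdot F$. Then $M^2=dn$ and $K\cdot F=d+z$. The divisor $M-a_1F$ is nef and $M-a_2F$ is effective. Therefore
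\begin{equation}\label{two}
\begin{aligned}
K_S^2&=M^2+M\cdot Z+K\cdot Z\geq dn+a_1z+K\cdot Z,\\
K_S^2&\geq K\cdot M\geq a_2(d+z).
\end{aligned}
\end{equation}
With (\ref{BMY}) this gives $d\leq 9$ and, if $z>0$,
$$1=\frac{a_1+a_2}{n}\leq\frac{9-d}{z}+\frac{9}{d+z}.$$
So $z=0$ if $d=9$, $z\leq 4$ if $d=8$, and $z\leq 6$ if $d=7$.

In all cases $K_S\cdot\sigma(F)\leq 13$, while $K_S^2\geq 7n>13^2$. By the Hodge index theorem $\sigma(F)^2=0$. Thus $f$ descends to a fibration $S\to\m P^1$. It follows that $d+z=2g-2$, and that $z$ is the degree of the fixed part of the pencil cut by $|K_S|$ on $F$. Since $d+z$ is even,
$$(d,z)\in\{(8,0),\,(8,2),\,(8,4),\,(7,1),\,(7,3),\,(7,5)\}.$$

Suppose that $(d,z)=(8,4)$. Adding the two inequalities (\ref{two}) with weights 3 and 1, we get $4K_S^2\geq 36n+3K\cdot Z$. So $K_S^2=9\chi(S)$ and $K\cdot Z=0$. A surface with $K_S^2=9\chi(S)$ has no $(-2)$-curves \cite{Mi}, so $Z$ is contracted by $\sigma$. Then $z=0$, a contradiction.

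Suppose that $(d,z)=(7,5)$. Then $g=7$. Adding the inequalities (\ref{two}) with weights 12 and 5, we get
$$17K_S^2\geq 144n\geq 144\chi(S).$$
This is case (2) of the theorem.

\subsection{The Albanese map}

In the remaining four cases $g\in\{5,6\}$, and either $z\leq 2$ or $(d,z)=(7,3)$. By Proposition \ref{key} the Albanese image of $S$ is a curve $C$, which is then smooth of genus $q\geq 3$.

The map $F\to C$ is not constant, because $f$ has rational base. It is not birational, because $S$ is not birational to $C\times\m P^1$. As $g\leq 6$, the Hurwitz formula shows that it has degree 2 and that $q=3$. Thus $S$ is birational to a normal double covering $S'$ of $C\times\m P^1$, whose reduced branch curve $D$ lies in $|(\lambda\boxtimes\cO(e))^{\otimes 2}|$ for some integer $e$ and some line bundle $\lambda$ on $C$. Here $\deg\lambda=g-5$, and $\lambda$ is nontrivial because $F$ is connected.

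The curve $D$ is the sum of some fibres $C\times\{t\}$ and of a curve $D'$ which is finite of degree $2(g-5)\leq 2$ over $\m P^1$. So $D'$ has at most double points, and the fibre through a double point is not in its tangent cone. Hence the singularities of $D$ are double points, or triple points with at least two distinct tangents. It follows that $S'$ has at most rational double points, and
$$H^0(K_S)=H^0(C,K_C+\lambda)\otimes H^0(\m P^1,\cO(e-2)).$$
The restriction of this space to $F$ has dimension $h^0(K_C+\lambda)=g-3$. This dimension is 2, so $g=5$, $D'=0$ and $2\lambda\equiv 0$.

Therefore $F\to C$ is the \'etale double covering given by $\lambda$, and $S'=(F\times H)/(\m Z/2)$, where $H\to\m P^1$ is the double covering branched on the $2e$ points below $D$. The surface $S'$ is smooth and minimal, so $S=S'$. Finally, $d$ is twice the degree of the map given by $|K_C+\lambda|$. Since $d\geq 7$, this pencil has no base points and $d=8$. So $S$ is one of Beauville's examples, which completes the proof of Theorem \ref{class}.

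\begin{thebibliography}{MPP}

\bibitem[Be]{Be} A.~Beauville, \emph{L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. \textbf{55} (1979), 121--140.\bibitem[Bi1]{Bi1} Nguyen Bin, \emph{Some unlimited families of minimal surfaces of general type with the canonical map of degree 8}, arXiv:1908.11363.

\bibitem[Bi2]{Bi2} Nguyen Bin, \emph{A new infinite family of irregular algebraic surfaces with canonical map of degree 8}, arXiv:2203.02907.

\bibitem[BRR]{BRR} L.~Borisov, C.~Rito and X.~Roulleau, \emph{Non-existence of quintic surfaces with 20 c
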